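\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\dvol}{dvol}
\DeclareMathOperator{\Ric}{Ric}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The B\"ohm--Bryant Family]{An elementary construction of the B\"ohm--Bryant family of quasi-Einstein metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{quasi-Einstein, gradient Ricci soliton, Bryant soliton, smooth metric measure space}
\subjclass[2020]{Primary 53C25; Secondary 53E20}

\begin{abstract}
Case showed that B\"ohm's Ricci flat warped products over $\bR^n$ and the Bryant soliton belong to a single family of quasi-Einstein metrics, indexed by a dimensional parameter $m\in(1,\infty]$. We give a short, self-contained proof of his theorem, including uniqueness, smoothness at the origin, completeness, the asymptotics and the dependence on $m$. After a conformal change to the cylinder, the equations describe a damped oscillator whose friction satisfies a Riccati equation. The proof works for all $m\in(0,\infty]$ and shows that the family is real analytic in $1/m$.
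\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Einstein warped products and gradient Ricci solitons can be studied together in the language of smooth metric measure spaces. One equips a Riemannian manifold $(M^n,g)$ with a measure $e^{-\phi}\dvol_g$ and a parameter $m\in(0,\infty]$, and replaces the Ricci tensor by the Bakry--\'Emery Ricci tensor~\cite{BE}
\[ \Ric_\phi^m=\Ric+\nabla^2\phi-\frac1m\,d\phi\otimes d\phi . \]
For integers $m\geq2$, solutions of $\Ric_\phi^m=0$ are the bases of Ricci flat warped products with $m$-dimensional fibers. For $m=\infty$ they are steady gradient Ricci solitons.

The basic examples on $\bR^n$, $n\geq3$, are rotationally symmetric. They are the asymptotically conical metrics of B\"ohm~\cite{Bohm} when $m$ is finite, and the asymptotically parabolic soliton of Bryant~\cite{Bryant} when $m=\infty$. The principal theorem proved in Case's article~\cite[Theorem~5.7]{Case} gives existence, uniqueness and asymptotics for all $m\in(1,\infty]$, and its proof shows that these examples vary continuously with $m$. Our aim is to prove all of this by a simpler argument.

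The argument rests on a choice of variables. With $a=n-2$ and $\eps=1/m$, the equation $\Ric_\phi^m=0$ becomes
\[ \ddot s+b\dot s+\eps e^{2s}-a=0,\qquad \dot b=a^2+e^{2s}-b^2 . \]
This describes a particle in the potential $\frac\eps2e^{2s}-as$, subject to a friction $b$ which stays above $a$. If $\eps>0$, the particle comes to rest at the bottom of the potential, and the metric is asymptotic to a cone. If $\eps=0$, there is no bottom, and one obtains Bryant's paraboloid. Near the origin the solution is a power series whose convergence is evident from its recursion. That series also gives the smoothness of the metric and the dependence on $m$.

In Section~\ref{sec:background} we state the theorem and compare our proof with the earlier ones.

In Section~\ref{sec:cylinder} we derive the reduced system, and in Section~\ref{sec:solution} we solve it.

In Section~\ref{sec:family} we recover the metrics and finish the proof. We close by explaining how the variables arise from the conformal duality of~\cite{Case}.

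\section{Background}
\label{sec:background}

\subsection{The Theorem of B\"ohm, Bryant and Case}

Throughout, $n\geq3$ and $m\in(0,\infty]$, and we write
\[ a=n-2\geq1,\qquad \eps=1/m\in[0,\infty),\qquad \Delta_\phi=\Delta-\langle\nabla\phi,\nabla\,\cdot\,\rangle . \]

\begin{defn}
A \emph{rotationally symmetric smooth metric measure space (SMMS)} on $\bR^n$ is a tuple
\[ \left(\bR^n,\ g=dr^2+\psi(r)^2d\theta^2,\ e^{-\phi(r)}\dvol_g,\ m\right), \]
where $d\theta^2$ is the round metric on the unit sphere $S^{n-1}$, $\psi>0$ for $r>0$, and $g$ and $\phi$ are smooth on $\bR^n$. In particular, $\psi(0)=0$ and $\psi'(0)=1$.
\end{defn}

If $\Ric_\phi^m=0$, then there is a constant $\sigma$ such that
\begin{equation}
\label{eqn:sigma}
\Delta_\phi\phi=-\sigma e^{2\eps\phi} .
\end{equation}
This is due to Kim and Kim~\cite{KK} and to Hamilton~\cite{Hamilton}; in our setting it will also follow from Lemma~\ref{lem:reduction}. For finite $m$ one has $\sigma=m\mu$, where $\mu$ is the \emph{characteristic constant} of~\cite{Case}. For $m=\infty$, $\sigma$ is the constant called $\mu'$ there.

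\begin{thm}
\label{thm:main}
Let $n\geq3$, $m\in(0,\infty]$, $\sigma>0$ and $\phi_0\in\bR$. There is exactly one rotationally symmetric SMMS on $\bR^n$ satisfying $\Ric_\phi^m=0$, $\phi(0)=\phi_0$ and~\eqref{eqn:sigma}. It has the following properties.
\begin{enumerate}
\item The metric $g$ is complete, and $\psi$ and $\phi$ are nonconstant.
\item As $r\to\infty$,
\[ \psi^2\sim\frac{n-2}{m+n-2}\,r^2\quad\text{if $m<\infty$},\qquad \psi^2\sim\frac{2(n-2)}{\sqrt\sigma}\,r\quad\text{if $m=\infty$}. \]
\item $g$ and $\phi$ are jointly real analytic in the point of $\bR^n$ and the parameters $(1/m,\sigma,\phi_0)\in[0,\infty)\times(0,\infty)\times\bR$.
\end{enumerate}
\end{thm}

\begin{remark}
Case's theorem is the case $m\in(1,\infty]$, $\phi_0=1$, $\mu=\frac1{m-1}$, that is, $\sigma=(1-\eps)^{-1}$. At $m=\infty$ his normalization is read as $\mu'=\lim m\mu=1$, so the constant $c(n)$ in his statement is $2(n-2)$. By (3), these spaces converge in $C^\infty_{\mathrm{loc}}$ to the Bryant soliton as $m\to\infty$. As in~\cite{Case}, rotational symmetry refers to $\phi$ as well as $g$. This is necessary for uniqueness, since a linear function on flat $\bR^n$ satisfies $\Ric_\phi^\infty=0$.
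\end{remark}

\subsection{The Earlier Proofs}

Bryant~\cite{Bryant} combined a power series at the origin with a phase plane analysis; see~\cite[Chapter~1]{Chow} for an account in all dimensions. Other constructions of his soliton are due to Appleton~\cite{Appleton} and Hsu~\cite{Hsu}. For finite $m$, the key tool is the Lyapunov function of B\"ohm~\cite{Bohm}; see also~\cite{BDGW}.

Case~\cite{Case} treats both situations by rescaling, in the manner of Ivey~\cite{Ivey}, to a cubic vector field on a sphere. He locates the fixed points, linearizes to isolate the unstable trajectory, and applies B\"ohm's function, which in these coordinates is a product of three powers with exponents depending on $m$ and $n$. Wink~\cite[Theorem~C]{Wink} proved existence for all $m\in(0,\infty]$ on a larger class of manifolds. He uses Ivey-type coordinates together with a singular initial value theorem in the spirit of~\cite{EW,Buzano}.

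The proof below needs no singular initial value theorem, no invariant manifold theorem and no compactification of the phase space. The vector field is quadratic and depends linearly on $1/m$, and the Lyapunov function is the ordinary energy of a particle. Apart from the curvature formulas for a warped product, we use only L'H\^opital's rule and three textbook facts about ordinary differential equations: existence and uniqueness at regular points, analytic dependence on initial data and parameters, and the invariance of $\omega$-limit sets.

Several of the ideas have precedents. The time variable $dt=dr/\psi$ appears in the phase plane treatment of the soliton in~\cite{Chow}, and power series at the origin are used in~\cite{Bryant,Hsu}. Proving convergence to the cone with a monotone quantity is B\"ohm's idea. The ratio of the two warping functions of a doubly warped product is known to obey an oscillatory equation~\cite{DHW,AK}, and Angenent and Knopf~\cite{AK} observed that the soliton equations for such metrics are equivalent to a mechanical system. Our contribution is the form~\eqref{eqn:system} of the equations and the short proofs that it allows.

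\section{The Quasi-Einstein Equation on the Cylinder}
\label{sec:cylinder}

Let $\psi>0$ and $\phi$ be smooth functions of $r>0$, and let $g=dr^2+\psi^2d\theta^2$. By the standard formulas for a warped product~\cite[Chapter~9]{Besse}, $\Ric_\phi^m$ has the radial and tangential eigenvalues
\[ \rho_{\mathrm{rad}}=-(a+1)\frac{\psi''}{\psi}+\phi''-\eps(\phi')^2,\qquad
\rho_{\mathrm{tan}}=-\frac{\psi''}{\psi}+a\frac{1-(\psi')^2}{\psi^2}+\frac{\psi'\phi'}{\psi}, \]
and $\Delta_\phi\phi=\phi''+(a+1)\psi'\phi'/\psi-(\phi')^2$.

Define $t$ by $dt=dr/\psi$, so that $g=\psi^2(dt^2+d\theta^2)$, and denote $d/dt$ by a dot. Set
\begin{equation}
\label{eqn:variables}
x=\psi'=\frac{\dot\psi}{\psi},\qquad y=-\dot\phi,\qquad z=x-\eps y,\qquad b=ax+y,\qquad Q=-\psi^2\Delta_\phi\phi .
\end{equation}
The pair $(z,b)$ determines $(x,y)$ by
\begin{equation}
\label{eqn:inverse}
x=\frac{z+\eps b}{1+a\eps},\qquad y=\frac{b-az}{1+a\eps} .
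\end{equation}
Since $\psi\psi''=\dot x$ and $\psi^2\phi''=xy-\dot y$, we have
\begin{equation}
\label{eqn:curvature}
Q=\dot y+by,\qquad \psi^2\rho_{\mathrm{tan}}=a-bx-\dot x,\qquad \psi^2\rho_{\mathrm{rad}}=-(a+1)\dot x+xy-\dot y-\eps y^2 .
\end{equation}
For a rotationally symmetric SMMS, letting $r\to0$ gives $t\to-\infty$ and $(Q,x,y)\to(0,1,0)$. Equivalently,
\begin{equation}
\label{eqn:initial}
(Q,z,b)\to(0,1,a)\qquad\text{as $t\to-\infty$}.
\end{equation}

\begin{lem}
\label{lem:reduction}
Assume~\eqref{eqn:initial}. Then $\Ric_\phi^m=0$ on $\{r>0\}$ if and only if
\begin{equation}
\label{eqn:system}
\dot Q=2zQ,\qquad \dot z=a-\eps Q-bz,\qquad \dot b=a^2+Q-b^2 .
\end{equation}
In that case $Q=\sigma\psi^2e^{2\eps\phi}$ for a constant $\sigma$, which is~\eqref{eqn:sigma}, and
\begin{equation}
\label{eqn:constraint}
P:=a(a+1)x^2+2(a+1)xy+(1-\eps)y^2=Q+a(a+1).
\end{equation}
\end{lem}

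\begin{proof}
By the invertible linear change~\eqref{eqn:inverse}, the last two equations of~\eqref{eqn:system} are equivalent to
\begin{equation}
\label{eqn:xy}
\dot x=a-bx,\qquad \dot y=Q-by .
\end{equation}
By~\eqref{eqn:curvature}, these hold exactly when $\rho_{\mathrm{tan}}=0$. Assume that they hold. Substituting them into~\eqref{eqn:curvature} gives
\[ N:=\psi^2\rho_{\mathrm{rad}}=P-Q-a(a+1). \]
The quadratic form $P$ satisfies $P_x=2(a+1)b$, $P_y=2(b+z)$ and $xP_x+yP_y=2P$. Hence $\dot P=2a(a+1)b+2(b+z)Q-2bP$, that is,
\[ \dot N+2bN=2zQ-\dot Q . \]
If $N=0$, this gives $\dot Q=2zQ$. Conversely, if $\dot Q=2zQ$, then $\dot N=-2bN$. Near $t=-\infty$ we have $b>0$, so $N^2$ is nonincreasing there, and $N\to0$ as $t\to-\infty$ by~\eqref{eqn:initial}. Thus $N$ vanishes near $-\infty$, and hence everywhere.

Finally, \eqref{eqn:constraint} is the equation $N=0$. The logarithmic derivative of $\psi^2e^{2\eps\phi}$ is $2z$, so $Q$ is a constant multiple of this function.
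\end{proof}

When $Q>0$, the substitution $Q=e^{2s}$, $z=\dot s$ turns~\eqref{eqn:system} into the oscillator of the introduction.

\section{The Solution of the Reduced System}
\label{sec:solution}

In this section $(Q,z,b)$ denotes a solution of~\eqref{eqn:system}, and $x,y$ are defined by~\eqref{eqn:inverse}. They therefore satisfy~\eqref{eqn:xy}.

\subsection{Existence and Uniqueness}

\begin{prop}
\label{prop:existence}
For each $\eps\geq0$ there is a solution of~\eqref{eqn:system} and~\eqref{eqn:initial} defined for all $t\in\bR$. With $\tau=e^{2t}$, the functions $Q/\tau$, $z$ and $b$ are real analytic in $(\tau,\eps)\in[0,\infty)^2$. Moreover, $Q/\tau>0$ for $\tau\geq0$, and $b>a$ and $x>0$ for all $t$.
\end{prop}

\begin{proof}
We look for a solution
\[ Q=\sum_{j\geq1}Q_j\tau^j,\qquad z=1+\sum_{j\geq1}z_j\tau^j,\qquad b=a+\sum_{j\geq1}b_j\tau^j \]
with $Q_1=1$. Since $\frac{d}{dt}\tau^j=2j\tau^j$, the system~\eqref{eqn:system} reads
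\begin{align*}
(j-1)Q_j&=\textstyle\sum_{0<i<j}z_iQ_{j-i},\\
(2j+2a)b_j&=Q_j-\textstyle\sum_{0<i<j}b_ib_{j-i},\\
(2j+a)z_j&=-\eps Q_j-b_j-\textstyle\sum_{0<i<j}b_iz_{j-i}.
\end{align*}
These equations determine the coefficients in turn as polynomials in $\eps$. Let $A\geq1$ and let $\eps\in\bC$ with $|\eps|\leq A$. Each sum has $j-1$ terms, so induction gives
\[ |Q_j|\leq A^{j-1},\qquad |b_j|\leq\frac{j}{2j+2a}A^j\leq A^j,\qquad |z_j|\leq\frac{j+1}{2j+a}A^j\leq A^j . \]
The series thus define holomorphic functions on $\{|\tau|<1/A,\ |\eps|<A\}$.

Now fix $\eps\geq0$ and continue the solution forward in $t$. Since $Q_1,b_1>0>z_1$, the inequalities
\[ Q>0,\qquad b>a,\qquad z<1,\qquad x>0 \]
hold near $t=-\infty$. They persist. The first does because $\dot Q=2zQ$. The others do because $\dot b=Q>0$ when $b=a$, $\dot z\leq a-b<0$ when $z=1$, and $\dot x=a>0$ when $x=0$.

It follows that $\dot Q\leq2Q$ and $\dot b\leq Q$, so $Q$ and $b$ are bounded on bounded time intervals. So is $z$, which then solves a linear equation with bounded coefficients. Hence the solution exists for all $t$. Analyticity for all $\tau$ follows from the analytic dependence of the flow on its initial point and on $\eps$.
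\end{proof}

\begin{prop}
\label{prop:uniqueness}
Any two solutions of~\eqref{eqn:system} and~\eqref{eqn:initial} with $Q>0$ differ by a translation in $t$.
\end{prop}

\begin{proof}
Near $t=-\infty$ we have $z>0$, so we may use $s=\frac12\log Q$ as the independent variable. Then $w=(z,b)$ solves
\[ \frac{dw}{ds}=F(Q,w):=\left(\frac{a-\eps Q}{z}-b,\ \frac{a^2+Q-b^2}{z}\right). \]
At $(Q,z,b)=(0,1,a)$, the Jacobian $D_wF$ has the quadratic form $-a\alpha^2-\alpha\beta-2a\beta^2$. This is negative definite at that point, and hence on a ball around it. For two solutions $w$ and $\tilde w$, the function $|w-\tilde w|^2$ is therefore nonincreasing in $s$ near $-\infty$. It tends to $0$ as $s\to-\infty$, so it vanishes there. The two trajectories of~\eqref{eqn:system} thus have a point in common.
\end{proof}

\subsection{The Behavior at Infinity}

\begin{lem}
\label{lem:relax}
Let $k$ and $f$ be continuous on $[t_0,\infty)$, with $\inf k>0$ and $f\to L\in(-\infty,\infty]$. If $\dot w=k(f-w)$, then $w\to L$.
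\end{lem}

\begin{proof}
Apply L'H\^opital's rule to $we^K/e^K$, where $\dot K=k$.
\end{proof}

\begin{prop}
\label{prop:limits}
As $t\to\infty$, the solution of Proposition~\ref{prop:existence} satisfies
\[ Q\to am,\qquad x\to\sqrt{\frac{a}{a+m}} . \]
For $m=\infty$ this means that $Q\to\infty$ and $x\to0$.
\end{prop}

\begin{proof}
Put $B=\sqrt{a^2+Q}$. Then $\dot b=(B+b)(B-b)$ and $\dot x=b(a/b-x)$. Applying Lemma~\ref{lem:relax} twice shows that
\begin{equation}
\label{eqn:implication}
Q\to Q_\infty\in(0,\infty]\quad\text{implies}\quad x\to\frac{a}{\sqrt{a^2+Q_\infty}} .
\end{equation}
It remains to find the limit of $Q$.

If $\eps=0$, then $\dot Q=2xQ>0$, so $Q$ has a limit. Were it finite, $x$ would have a positive limit by~\eqref{eqn:implication}, and $Q$ would grow exponentially. Hence $Q\to\infty$.

If $\eps>0$, consider the energy
\[ E=z^2+\eps Q-a\log Q,\qquad\text{for which}\qquad \dot E=-2bz^2\leq0 . \]
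For $t\geq0$, it confines $(Q,z)$ to a compact subset of $(0,\infty)\times\bR$. Also $b$ is bounded, because $b>a$ and $\dot b<0$ when $b>B$. The $\omega$-limit set is invariant, $E$ is constant on it, and $b\geq a$ on it. So $z\equiv0$ on this set, and the equation for $\dot z$ gives $\eps Q\equiv a$ there. Hence $Q\to am$.
\end{proof}

\section{The B\"ohm--Bryant Family}
\label{sec:family}

\subsection{Proof of Theorem~\ref{thm:main}}

\emph{Existence, (1) and (3).} Take the solution of Proposition~\ref{prop:existence}, regarded as a function of $\tau$. Since $y=0$ at $\tau=0$, the functions
\begin{equation}
\label{eqn:recover}
\phi=\phi_0-\int_0^\tau\frac{y(\tau')}{2\tau'}\,d\tau',\qquad h=e^{-\eps\phi}\sqrt{\frac{Q}{\sigma\tau}}>0
\end{equation}
are analytic in $\tau\geq0$ and in the parameters. For $\xi\in\bR^n$, put $\tau=|\xi|^2$ and $g=h^2|d\xi|^2$. Then $g$ and $\phi$ are analytic on all of $\bR^n$.

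Off the origin, $|\xi|=e^t$ and $g=\psi^2(dt^2+d\theta^2)$, where
\[ \psi=|\xi|h=e^{-\eps\phi}\sqrt{Q/\sigma} . \]
We have $\dot\phi=-y$ and $\dot\psi/\psi=\eps y+z=x$, and $Q=\dot y+by$ by~\eqref{eqn:xy}. So the variables~\eqref{eqn:variables} of $(\psi,\phi)$ are those we started from. Lemma~\ref{lem:reduction} gives $\Ric_\phi^m=0$, and $\Delta_\phi\phi=-Q/\psi^2$ gives~\eqref{eqn:sigma}. Both hold at the origin by continuity. In particular, $\phi$ is nonconstant.

Since $x>0$, the function $\psi$ is strictly increasing. The distance $r=\int_{-\infty}^t\psi\,dt$ from the origin therefore tends to infinity, and $g$ is complete. The map
\[ \xi\mapsto\frac{r}{|\xi|}\,\xi=\left(\int_0^1h(p^2|\xi|^2)\,dp\right)\xi \]
is a bijection of $\bR^n$ with invertible differential, and it is jointly analytic in $\xi$ and the parameters. The same is then true of its inverse. This map puts $g$ in the form $dr^2+\psi^2d\theta^2$, which proves existence, (1) and (3).

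\smallskip
\emph{Uniqueness.} By Lemma~\ref{lem:reduction}, any SMMS as in the theorem gives a solution of~\eqref{eqn:system} and~\eqref{eqn:initial} with $Q=\sigma\psi^2e^{2\eps\phi}>0$. By Proposition~\ref{prop:uniqueness}, we may choose the additive constant in $t$ so that this is the solution used above. Then $\dot\phi=-y$ and $\phi(0)=\phi_0$ determine $\phi$, the formula for $Q$ determines $\psi$, and $dr=\psi\,dt$ determines $r$.

\smallskip
\emph{The asymptotics (2).} If $m<\infty$, then $\psi'=x\to\sqrt{a/(a+m)}$ by Proposition~\ref{prop:limits}, which is the claim. If $m=\infty$, then $Q=\sigma\psi^2\to\infty$ and $x\to0$, and~\eqref{eqn:constraint} reads
\[ (b+x)^2=\sigma\psi^2+a(a+1)+(a+1)x^2 . \]
Hence $b/\psi\to\sqrt\sigma$. Since $\psi\psi''=a-bx$, the function $w=\psi\psi'$ satisfies
\[ \frac{dw}{dr}=a+x^2-bx=\frac b\psi\left(\frac{(a+x^2)\psi}{b}-w\right). \]
Lemma~\ref{lem:relax}, applied in the variable $r$, gives $(\psi^2)'=2w\to2a/\sqrt\sigma$. \qed

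\subsection{The Variables and Duality}

The proof is now complete, but it is worth explaining why the same friction $b$ appears in all of the equations. The reason is the duality $m\leftrightarrow m'=2-m-n$ of Case~\cite[Corollaries~4.15 and~4.16]{Case}, which can be written so that its symmetry is visible.

Let $m$ be finite, and let $u,v$ be positive functions on a Riemannian manifold $(M^n,g_0)$. Let $L$ be the weighted Laplacian of $g_0$ for the measure $v^mu^{m'}\dvol_{g_0}$, and set
\[ \mathcal R=\Ric_{g_0}-m\,v^{-1}\nabla^2v-m'u^{-1}\nabla^2u . \]
For $g=u^{-2}g_0$ and $e^{-\phi}=(v/u)^m$, the usual conformal change formulas give
\[ \Ric_\phi^m=\mathcal R+(L\log u)\,g_0,\qquad \Delta_\phi=u^2L . \]
The equations $\Ric_\phi^m=\lambda g$ and $\Delta_\phi\phi=m\lambda-m\mu e^{2\phi/m}$ say that this space is quasi-Einstein with constant $\lambda$ and characteristic constant $\mu$. They are therefore equivalent to
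\begin{equation}
\label{eqn:symmetric}
\mathcal R=\left(\lambda u^{-2}-L\log u\right)g_0=\left(\mu v^{-2}-L\log v\right)g_0 .
\end{equation}
Exchanging $(u,m',\lambda)$ with $(v,m,\mu)$ leaves~\eqref{eqn:symmetric} unchanged, and this is Case's duality.

In our situation $g_0=dt^2+d\theta^2$, $u=1/\psi$, $v=e^{-\eps\phi}/\psi$ and $\lambda=0$. On functions of $t$ we have $L=\partial_t^2+b\,\partial_t$, and the tangential eigenvalue of $\mathcal R$ is the constant $a$. The tangential part of~\eqref{eqn:symmetric} thus reads
\[ a=\dot x+bx=\eps Q+\dot z+bz . \]
So the equations for $x$ and $z$ are dual to one another, and $b$ is the drift of the operator $L$ which they share.

\end{document}
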